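# The least inradius of a body of bounded curvature and prescribed topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider bodies in $\mathbb R^d$, $d\ge3$, whose boundary has principal curvatures in $[-1,1]$. We show that the infimum of the inradius in any isotopy class is $\sqrt{2(m-1)/m}-1$, where $m\le d+1$ is the least branching order of a simple spine. For bodies with connected boundary, exactly the orders $m=3,\dots,d+1$ occur. We also weaken the hypotheses of the Lagunov–Fet bound $\sqrt{3/2}-1$, and prove that it is sharp for spheres, handlebodies and toroidal rings in every dimension.

## 1. Introduction

A *body* is a compact connected $d$-dimensional submanifold $T\subset\mathbb R^d$, $d\ge3$, with smooth boundary. It is *admissible* if all principal curvatures of $\partial T$ lie in $[-1,1]$. Let $\operatorname{inr}T$ be the radius of the largest ball in $T$, and put
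$$\rho(T)=\inf\{\operatorname{inr}T' : T'\text{ is admissible and ambient isotopic to }T\},\qquad r_k=\sqrt{\frac{2(k-1)}k}-1 .$$
Thus $r_2=0$, $r_3\approx0.1547$, $r_4\approx0.2247$, $r_5\approx0.2649$, and $r_k\nearrow\sqrt2-1$. In the notation of [LF1], $d=n+1$, $R=1$, $\kappa_0=r_3$ and $\kappa_1=r_4$. All lower bounds below extend to $C^2$ boundaries by $C^2$-approximation and a slight dilation.

### Previous results

Lagunov [L] proved that an admissible body with connected boundary has inradius at least $r_3$, and that this is sharp. Lagunov and Fet [LF1, Theorems 1–3] improved the bound to $r_4$ under any one of these hypotheses:

1. $H_1(\partial T;\mathbb Z/2)=0$;
2. $\pi_1\partial T\to\pi_1T$ is an isomorphism and $\pi_2T=0$;
3. $d=3$ and $\pi_1\partial T\to\pi_1T$ is onto.

Their Theorem 4 gives the bound $r_4$ for bodies bounded by spheres, for handlebodies and for toroidal rings. They proved sharpness for $d=3$ [LF2], and stated that the sharp bounds for $d>3$ are unknown. The more recent account [AAT] also records sharpness only for $d=3$.

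Alexander and Bishop [AB1, AB2] showed that the cut locus of a thin Riemannian manifold is a simple spine with low branching, and derived topological restrictions. Simple spines of PL manifolds go back to Matveev; see [M]. Freedman and Nguyen Phan [FN] constructed PL Bing houses in all dimensions, with no inradius estimates.

### New results

Let $m(T)$ be the least order of a simple spine of $T$, as defined in §2. The order is the largest number of local complementary regions meeting at a point. By definition, $m(T)$ is a diffeomorphism invariant.

**Theorem A.** For every body $T\subset\mathbb R^d$ we have $2\le m(T)\le d+1$ and $\rho(T)=r_{m(T)}$.

The inequality $\rho\ge r_m$ follows the method of Lagunov and Alexander–Bishop. The new assertion is equality in every isotopy class.

**Theorem B.** Let $T$ be admissible, with connected boundary and $\operatorname{inr}T<r_4$. Then there is an epimorphism $\pi_1T\to S_3$ that maps $\pi_1\partial T$ onto a subgroup of order two.

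This contains Theorems 1–3 of [LF1]. In particular, surjectivity of $\pi_1\partial T\to\pi_1T$ alone gives the bound $r_4$ in every dimension. So does the absence of an $S_3$ quotient of $\pi_1T$.

**Theorem C.** For every $d\ge3$, we have $\rho(T)=r_4$ if $T$ is diffeomorphic to a ball with $g\ge0$ one-handles, to $D^2\times(S^1)^{d-2}$, or to $S^a\times D^{d-a}$ with $1\le a\le d-2$. All three inequalities of [LF1, Theorem 4] are therefore equalities in every dimension.

**Theorem D.** For every $d\ge3$, the set of values of $\rho$ on bodies in $\mathbb R^d$ with connected boundary is exactly $\{r_3,r_4,\dots,r_{d+1}\}$.

So the two critical numbers of Lagunov and Fet begin a complete list of $d-1$ sharp constants. For $d\ge4$, topology can force a larger ball than $r_4$.

Besides standard topology, we use two published three-dimensional examples.

* **(E1)** [L] Some admissible body in $\mathbb R^3$ has connected boundary and inradius less than $r_4$.
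* **(E2)** [LF2] Some admissible body in $\mathbb R^3$ is bounded by a sphere and has inradius less than $r_5$. By Alexander's theorem it is diffeomorphic to a ball.

## 2. Simple spines and the lower bound

Let $T$ be a compact smooth manifold with nonempty boundary. A *simple spine* of $T$ is a compact set $P\subset\operatorname{int}T$, together with a smooth vector field $\xi$ on $T\setminus P$, satisfying the following.

* **(S1)** Each $x\in P$ has a neighbourhood $U$ with smooth functions $f_1,\dots,f_\ell$, $\ell\ge2$, that are equal at $x$ and have affinely independent differentials. The set $P\cap U$ consists of the points where $\min_i f_i$ is attained at least twice.
* **(S2)** On each *chamber* $C_i=\{f_i<f_j\text{ for all }j\ne i\}$, the field $\xi$ is the restriction of a smooth field $\xi_i$ on $U$ with $\xi_i(f_i-f_j)>0$ for $j\neq i$.
* **(S3)** The field $\xi$ points strictly inward on $\partial T$. Every maximal trajectory starts on $\partial T$ and converges to a point of $P$ in finite time.

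Taking the $f_i-f_1$ among the coordinates, we may assume that the chambers are connected. Their number $\ell$ is the *multiplicity* of $x$. The *order* of the spine is the largest multiplicity, and $m(T)$ is the least order of a simple spine. Corollary 11 will show that every body has one.

The points of multiplicity $\ell$ form a submanifold $P_\ell$ of codimension $\ell-1$, and $P_{\ge\ell}$ is compact. Flowing backward deformation retracts $T\setminus P$ onto $\partial T$. Flowing forward defines a retraction $q:T\to P$. This retraction is continuous: by (S2), the exit time from $C_i$ is locally the minimum of the hitting times of hypersurfaces transverse to $\xi_i$.

**Lemma 1.** Let $T$ be a body and $\delta=\operatorname{dist}(\cdot,\partial T)$. Suppose that near each interior point $x$, the function $\delta$ is the minimum of at most $k$ smooth functions $f_i$ that are equal at $x$ and have affinely independent unit gradients. Then the nonsmooth locus $P$ of $\delta$, with $\xi=\nabla\delta$, is a simple spine of order at most $k$.

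*Proof.* The function $\delta$ is smooth near $\partial T$, so $P$ is compact, and (S1) is clear. For (S2) take $\xi_i=\nabla f_i$, so that $\xi_i(f_i-f_j)=1-\langle\nabla f_i,\nabla f_j\rangle>0$. The backward trajectory of a point is the segment to its nearest boundary point. Forward trajectories have unit speed and increase the bounded function $\delta$ at unit rate. This gives (S3). ∎

The next lemma is essentially Lagunov's. We include a proof.

**Lemma 2.** Let $T$ be admissible, and let $x\in T$ have $0<r=\delta(x)<\sqrt2-1$. For a nearest boundary point $p$, put $c_p=x+(1+r)(p-x)/r$. Then $|c_p-c_{p'}|\ge2$ for distinct nearest points $p,p'$.

*Proof.* Let $\gamma$ be a unit-speed geodesic of $\partial T$ starting at $p$, and let $c$ lie on the normal line at $p$. The function $\psi=|\gamma-c|^2-1$ satisfies $\psi'(0)=0$ and $\psi''\ge2-2|\gamma-c|\ge-\psi$. Hence
$$\psi(t)\ge\psi(0)\cos t\qquad(0\le t\le\pi).$$

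Let $B$ and $B_p$ be the open unit balls about $x$ and $c_p$. Let $F_p$ be the component of $\partial T\cap B$ containing $p$. Taking $c=x$ gives $\psi(\pi/2)\ge0$ and $\psi>\psi(0)$ on $(0,\pi/2]$. So $F_p$ lies within intrinsic distance $\pi/2$ of $p$, and $p'\notin F_p$. Taking $c=c_p$ then gives $F_p\cap B_p=\emptyset$.

The hypersurface $F_p$ separates $B$ into two components. Let $O_p$ be the one not containing $x$. The convex set $B\cap B_p$ contains points just beyond $p$ on the ray from $x$, so it lies in $O_p$.

The connected set $F_{p'}\cup[x,p']$ misses $F_p$, and hence misses $O_p$. Therefore the connected set $O_p\cup F_p\cup[x,p]$ misses $F_{p'}$, and hence misses $O_{p'}$. It follows that $B\cap B_p\cap B_{p'}=\emptyset$.

Put $a=\sqrt{(1+r)^2-1}<1$. If $|c_p-c_{p'}|<2$, the midpoint $z$ of these two centres has $|z-x|>a$. The point $y\in[x,z]$ with $|y-x|=a$ then satisfies
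$$|y-c_p|^2=|y-c_{p'}|^2=a^2-2a|z-x|+(1+r)^2<1.$$
So $y$ lies in all three balls, a contradiction. ∎

**Proposition 3.** An admissible body with $\operatorname{inr}T<\sqrt2-1$ has a simple spine whose order $k$ satisfies $r_k\le\operatorname{inr}T$.

*Proof.* By Lemma 2, an interior point $x$ has finitely many nearest points $p_1,\dots,p_\ell$. With $r=\delta(x)$,
$$4\binom\ell2\le\sum_{i<j}|c_{p_i}-c_{p_j}|^2\le\ell^2(1+r)^2,$$
so $r\ge r_\ell$ when $\ell\ge2$.

Since $r<1$, the inward normal exponential map is a local diffeomorphism at each $(p_i,r)$. Let $f_i$ be the distance coordinate of its local inverse. Then $\delta=\min f_i$ near $x$, and $v_i=\nabla f_i(x)=(x-p_i)/r$.

Lemma 2 and $1+r<\sqrt2$ give $\langle v_i,v_j\rangle<0$ for $i\ne j$. An affine dependence would give $\sum_Ia_iv_i=\sum_Jb_jv_j$ with positive coefficients and disjoint nonempty $I,J$. The inner product of these two equal vectors would be negative, which is impossible. So Lemma 1 applies. ∎

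## 3. From a spine to a thin body

Let $(P,\xi)$ be a simple spine of order $k$ in a body $T$. We first make its angles nearly regular, and then round its complementary regions.

For $x\in P_\ell$ let $\nu_x=(T_xP_\ell)^\perp$. The forms $df_i-df_j$ are the edges of a nondegenerate simplex in $\nu_x^*$. Up to scale, there is a unique inner-product norm $\|\cdot\|_x$ on $\nu_x$ whose dual makes this simplex regular.

This norm does not depend on the choice of the $f_i$. Indeed, $P$ determines the kernel of each $df_i-df_j$, so another choice rescales each edge. The relations among the three edges of each triangle force all the factors to agree.

Define the *distortion* $\Delta(x)\ge1$ as the ratio of the maximum to the minimum of $|v|/\|v\|_x$ on $\nu_x\setminus0$. It equals $1$ on $P_2$. It can equally be computed from the dual norms on the span of the $df_i-df_j$. At a nearby point, the relevant simplex is a face of a nearby simplex, and restriction to a subspace cannot increase the ratio. Hence $\Delta$ is upper semicontinuous on $P$.

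**Lemma 4.** For each $\lambda>1$, an ambient isotopy makes $\Delta<\lambda$ on $P$.

*Proof.* We use downward induction on $\ell$. Suppose that $\Delta<\lambda$ on $P_{>\ell}$. Then $\{x\in P_\ell:\Delta(x)\ge\lambda\}$ is compact. Choose a smooth compactly supported $\chi:P_\ell\to[0,1]$ equal to $1$ on this set.

Write $\|v\|_x=|A_xv|$, where $A_x$ is positive and self-adjoint on $\nu_x$, normalized by $\det A_x=1$. In a tubular neighbourhood of $P_\ell$, consider the vector field
$$x+v\longmapsto\chi(x)(\log A_x)v .$$
Cut it off in the normal direction so that it vanishes near $P_{>\ell}$. Its time-one map fixes $P_\ell$ pointwise, with derivative $A_x^{\chi(x)}$ on $\nu_x$. The new distortion on $P_\ell$ is $\Delta^{1-\chi}<\lambda$, and the distortion on $P_{>\ell}$ is unchanged. ∎

Assume from now on that $\Delta<\lambda$. At $x\in P_\ell$, let $n_{ij}$ be the unit vector in the direction of $\nabla(f_i-f_j)(x)$. There are vectors $w_i$ such that
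$$|w_i|\le\lambda(1+r_k),\qquad\langle w_i,n_{ij}\rangle\le-1\quad(j\ne i).\tag{1}$$
To see this, scale the norm so that $\|v\|_x\le|v|\le\lambda\|v\|_x$. In this norm, the linearized chambers in $\nu_x$ are the Voronoi cells of the vertices $w_i$ of a regular simplex with centre $0$ and edge $2$. Each vertex has norm $1+r_\ell$, and lies at distance $1$ from each hyperplane bounding its cell. Passing to the Euclidean norm gives (1).

**Proposition 5.** If a body $T$ has a simple spine of order $k$, then $\rho(T)\le r_k$.

*Proof.* Fix $\lambda>1$ and $0<\eta<1/7$, and apply Lemma 4. Let $\varphi_a$ be the standard nonnegative mollifier supported in the ball of radius $a$. Define on $\mathbb R^d$
$$E_t=\{\operatorname{dist}(\cdot,P)\ge t\},\quad e_t=\frac{\operatorname{dist}(\cdot,E_t)}t,\quad u_t=\varphi_{\eta t}*e_t,\quad N_t=\{u_t\ge1-3\eta\}.$$
We have $|u_t-e_t|\le\eta$, and $e_t\ge1$ on $P$. So $N_t$ is a neighbourhood of $P$ contained in its $t$-neighbourhood. We claim that for all small $t$:

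* (a) $e_t\le\lambda(1+r_k)+\eta$ everywhere;
* (b) $\xi(u_t)>0$ on the level set $\{u_t=1-3\eta\}$;
* (c) $\|D^2u_t\|/|\nabla u_t|\le\big((1-7\eta)t\big)^{-1}$ on that level set, using the operator norm.

Suppose that one of these fails at points $x_t$, along a sequence $t\to0$. Then $\operatorname{dist}(x_t,P)<t$. Pass to a subsequence with $x_t\to x\in P$, and take functions $f_i$ at $x$ as in (S1). We may also assume that
$$\frac{f_i(x_t)-\min_jf_j(x_t)}t\longrightarrow a_i\in[0,\infty].$$
The set $J=\{i:a_i<\infty\}$ has at least two elements, because $\operatorname{dist}(x_t,P)<t$.

*The rescaled limit.* Use coordinates $y\mapsto x_t+ty$. Let $\Pi$ be the set where $\min_{i\in J}\big(a_i+df_i(x)y\big)$ is attained at least twice. Its complement consists of open convex polyhedra $Q_i$, $i\in J$, with outward face normals $n_{ij}$.

The rescaled sets $P$ converge locally to $\Pi$. Indeed, their limit points lie in $\Pi$ by convergence of the defining functions. Conversely, by affine independence, each point of $\Pi$ is in the closures of two different $Q_i$. A short segment joining these two polyhedra meets the rescaled $P$ for small $t$.

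Let $E=\{\operatorname{dist}(\cdot,\Pi)\ge1\}$. It is the union of the convex polyhedra $E^i\subset Q_i$ obtained by moving all faces inward by $1$. Moving along $w_i$ shows that every point of $E$ is a limit of points at distance greater than $1$ from $\Pi$. So the rescaled $E_t$ converge locally to $E$. Consequently, in the $y$ coordinates,
$$e_t\to e:=\operatorname{dist}(\cdot,E)\ \text{ locally uniformly},\qquad u_t\to u:=\varphi_\eta*e\ \text{ in }C^\infty_{\rm loc}.$$

*Estimates in the limit.* By (1), $\overline{Q_i}+w_i\subset E^i$. Hence $e\le\lambda(1+r_k)$, so (a) cannot fail along our sequence.

For (b) and (c) we have $u(0)=1-3\eta$. Thus $1-5\eta\le e\le1-\eta$ on the ball $|y|\le\eta$. Since $e\ge1$ on $\Pi$, this ball lies in a single $Q_i$, and $e=\operatorname{dist}(\cdot,E^i)$ there. In particular, $x_t\in C_i$ for small $t$, and $\xi(x_t)\to\xi_i(x)$.

On this ball, $\nabla e$ is a unit vector and a nonnegative combination of the $n_{ij}$. By (S2), $\langle\xi_i(x),\nabla u(0)\rangle>0$. So (b) cannot fail.

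The distance $e$ to a convex set is locally $C^{1,1}$ outside that set, with $\|D^2e\|\le1/e$ almost everywhere. Therefore
$$\|D^2u(0)\|\le\frac1{1-5\eta},\qquad|\nabla u(0)|\ge1-\frac\eta{1-5\eta}.$$
The quotient is at most $1/(1-6\eta)$, so (c) cannot fail either. This proves the claim.

*Conclusion.* Take $t$ so small that the claim holds and $N_t\subset\operatorname{int}T$. By (b) and (S3), $\partial N_t$ is smooth, and every trajectory crosses it exactly once, transversally. So $T\setminus\operatorname{int}N_t$ is a collar, and $N_t$ is ambient isotopic to $T$.

The set $\{e_t<1-4\eta\}$ is disjoint from $N_t$. Hence (a) gives
$$\operatorname{inr}N_t\le t\big(\lambda(1+r_k)-1+5\eta\big).$$
By (c), the dilate of $N_t$ by the factor $((1-7\eta)t)^{-1}$ is admissible. Thus
$$\rho(T)\le\frac{\lambda(1+r_k)-1+5\eta}{1-7\eta}.$$
Let $\lambda\to1$ and $\eta\to0$. ∎

## 4. Spines of order three: proof of Theorem B

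Theorem B follows from Proposition 3 and the next statement.

**Proposition 6.** Let $T$ be a body with connected boundary and a simple spine of order at most $3$. Then the order is exactly $3$, and some epimorphism $\pi_1T\to S_3$ maps $\pi_1\partial T$ onto a subgroup of order two.

*Proof.* We construct a three-sheeted covering of $P$. Over a point of $P_3$, the fibre is the set of its three local chambers. Over a point of $P_2$, it consists of the two local chambers and an extra symbol $*$.

Near a point of $P_2$ there is an evident trivialization. Near a point of $P_3$, identify each fibre with $\{C_1,C_2,C_3\}$: over the wall between $C_i$ and $C_j$, identify $*$ with the third chamber. The transition maps are locally constant, so this is a covering. Pull it back to $T$ by the retraction $q$.

The resulting covering has a continuous section $\sigma$ over $\partial T$. Namely, $\sigma(p)$ is the chamber through which the trajectory from $p$ reaches $q(p)$.

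Choose $x\in P_2$. The two trajectories ending at $x$ form an arc between boundary points $p$ and $p'$. The map $q$ is constant on this arc, and $\sigma(p),\sigma(p')$ are different chambers at $x$. So the lift of the arc starting at $\sigma(p)$ does not end at $\sigma(p')$. Closing the arc by a path in $\partial T$ gives a loop whose monodromy moves $\sigma(p)$.

Let $G_\partial\subset G\subset S_3$ be the monodromy groups of $\partial T$ and $T$ at $p$. The group $G_\partial$ fixes $\sigma(p)$ and $G$ does not. Thus $|G_\partial|\le2$ and $G\ne G_\partial$.

Apply van Kampen's theorem to $S^d=T\cup\overline{S^d\setminus T}$. It shows that the image of $\pi_1\partial T$ normally generates $\pi_1T$. If $G_\partial$ were trivial, $G$ would therefore be trivial too. Hence $|G_\partial|=2$ and $G=S_3$.

Finally, if $P_3$ were empty, $*$ would be a global section, contradicting $G=S_3$. ∎

## 5. Constructing spines: proofs of Theorems A and C

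A *slab* is a product $Q\times[a,b]$ in which $P$ is the middle level and $\xi$ is vertical, pointing toward $P$. Conditions (S1)–(S3) survive cutting and gluing slabs along vertical hypersurfaces, because these are unions of trajectories. The speeds of the fields can be matched by a partition of unity. Products with closed manifolds preserve (S1)–(S3) and multiplicities. We round corners without further comment.

**Two planar models.** Consider the closed planar region between three disjoint smooth closed convex sets, and assume that it has finite inradius. Where the distances to two of the sets agree, their gradients differ, since otherwise the nearest points would coincide. Two or three distinct unit vectors in the plane are affinely independent. The proof of Lemma 1 therefore gives (S1)–(S3), with multiplicities at most $3$.

We use two such regions in the $(s,z)$-plane. Both are unions of slabs outside a compact set.

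* The *junction* lies between $\{z\le0\}$ and the two quadrants $\{z\ge2,\ \pm s\ge1\}$ with rounded corners.
* The *fork* lies between $\{z\ge3\}$, $\{z\le-3\}$ and a smooth convex set $S$ with $[0,\infty)\times[-1,1]\subset S\subset[-1,\infty)\times[-1,1]$. It is one slab for $s\le-4$ and two slabs for $s\ge0$.

**Lemma 7.** Let $x\in P_2$. After changing $\xi$ near $x$, the trajectories ending in a small disc about $x$ form a slab $D^{d-1}\times[-1,1]$, with top and bottom in $\partial T$.

*Proof.* Choose local coordinates with $P=\{z=0\}$. Replace $\xi$ by $(1-\chi)\xi-\chi\operatorname{sgn}(z)\partial_z$, where $\chi$ is a bump function equal to $1$ near $x$. In a fixed neighbourhood of $x$, all such fields are uniformly bounded and decrease $|z|$ at a rate bounded below. If $\operatorname{supp}\chi$ is small enough, a trajectory meeting it reaches $P$ before leaving that neighbourhood. So (S3) persists.

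The trajectories from the two sides now join smoothly across a small disc. Reparametrizing them gives the slab. ∎

**Lemma 8.** There is a possibly knotted tube $H\cong D^2\times[0,1]$ in $(\operatorname{int}D^2)\times[-1,1]$, running from bottom to top, with the following property. The manifold $V=\overline{(D^2\times[-1,1])\setminus H}$ carries a pair $(P,\xi)$ that is the standard slab near $A=\partial D^2\times[-1,1]$ and satisfies (S1)–(S3) with multiplicities at most $4$. Here $A$ is treated as a cut, not as boundary.

*Proof.* By (E2) and Proposition 3, the $3$-ball $B$ has a simple spine of order at most $4$. Take a slab from Lemma 7 and remove a thinner concentric slab $Z$.

The boundary of the remainder $V$ is a torus. It is the union of the cut annulus $A$, near which $V$ is a slab, and an annulus $A'\subset\partial B$. The cores of $A$ and $A'$ are isotopic in this torus. Attaching the $2$-handle $Z$ along $A$ gives a ball, so attaching a $2$-handle $H$ along $A'$ also gives a ball.

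Every annulus in the boundary of a $3$-ball is standard. We can therefore identify $V\cup H$ with $D^2\times[-1,1]$, respecting the slab structure near $A$. The handle $H$ becomes a tube joining the two end discs. ∎

The construction in the next proof is closely related to the higher-dimensional Bing houses of [FN].

**Proposition 9.** Let $T$ be a compact connected manifold of dimension $d\ge3$ with nonempty boundary, and let $\beta\subset\operatorname{int}T$ be a smooth closed ball. If $T^\circ=T\setminus\operatorname{int}\beta$ has a simple spine of order $k$, then $T$ has one of order at most $\max(k,4)$.

*Proof.* The components of $T^\circ\setminus P$ correspond to those of $\partial T^\circ$. A generic path from $\partial\beta$ to $\partial T$ avoids $P_{\ge3}$ and crosses $P_2$ transversally. At some crossing, one side belongs to $\partial\beta$ and the other to a component of $\partial T$. Lemma 7 gives a slab $D^{d-1}\times[-3,3]$ with bottom on $\partial\beta$ and top on $\partial T$.

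In two disjoint balls in $\operatorname{int}D^{d-1}$, take standard copies $K_+,K_-$ of $S^{d-3}\times D^2$. Join them by a $1$-handle $L$, and put $K=K_+\cup L\cup K_-$. We make two modifications.

First, choose a bicollar $\partial K\times[-5,1]$ whose positive side lies in $K$. Over the bicollar, replace the slab by $\partial K$ times the part $-5\le s\le1$ of the fork. Over $K$, use the two slabs $K\times[1,3]$ and $K\times[-3,-1]$. This removes a cavity, namely $K\times[-1,1]$ with its lateral boundary rounded. The new multiplicities are at most $3$.

Second, take thinner concentric copies $K'_\pm\subset K_\pm$ of $S^{d-3}\times D^2$. Replace each of the slabs $K'_+\times[1,3]$ and $K'_-\times[-3,-1]$ by $S^{d-3}\times V$. This removes two copies $R_\pm$ of $S^{d-3}\times H$. The set $R_+$ joins the cavity to $\partial T$, and $R_-$ joins it to $\beta$.

The resulting manifold $T'$ has a simple spine of order at most $\max(k,4)$. It remains to show that $T'\cong T$.

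By uniqueness of collars, removing a product $W\times[0,1]$ that meets the boundary exactly in $W\times0$ does not change the diffeomorphism type of a manifold. Neither does attaching such a product along $W\times0$.

Put $Z_\pm=R_\pm\cup(K_\pm\times[-1,1])$. Each is the product of $S^{d-3}$ with a $3$-ball. They meet $\partial T$ and $\partial\beta$, respectively, in the product of $S^{d-3}$ with a boundary disc of that ball. Hence $T_1=\overline{T\setminus Z_+}$ is diffeomorphic to $T$, and $\beta\cup Z_-$ is a $d$-ball.

The set $\beta\cup Z_-\cup(L\times[-1,1])$ is then also a $d$-ball, and it meets $\partial T_1$ in a $(d-1)$-disc. Removing it from $T_1$ gives $T'$. So $T'\cong T_1\cong T$. ∎

**Corollary 10.** Suppose that cutting a body $T$ along a compact, properly embedded, two-sided hypersurface $X$, possibly empty, gives a disjoint union of balls. Then $m(T)\le4$.

*Proof.* A regular neighbourhood of $\partial T\cup X$ is $T$ with finitely many open balls removed. It is assembled from slabs and the product of $\partial X$ with a compact part of the junction. So it has a simple spine of order at most $3$. Fill the balls one at a time using Proposition 9. ∎

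**Corollary 11.** Every body in $\mathbb R^d$ has a simple spine of order at most $d+1$.

*Proof.* Choose $a>0$ so that $f_0=\operatorname{dist}(\cdot,\partial T)$ is smooth where $f_0<2a$. Choose a finite $a$-dense set $\{p_i\}\subset\operatorname{int}T$. Remove disjoint small open balls of radii $\varepsilon_i$ about these points.

The distance to the new boundary is the minimum of $f_0$ and the functions $f_i=|\cdot-p_i|-\varepsilon_i$. Each function is smooth near the points where it attains the minimum. By Sard's theorem, for almost every choice of radii, $0$ is a regular value of $(f_j-f_{j_0})_{j\in J\setminus\{j_0\}}$ on its domain of smoothness, for every index set $J\ni j_0$. Lemma 1 then gives a spine of order at most $d+1$. Fill the balls using Proposition 9, noting that $d+1\ge4$. ∎

**Proof of Theorem A.** Corollary 11 gives $2\le m(T)\le d+1$, and Proposition 5 gives $\rho(T)\le r_{m(T)}$. Let $T'$ be admissible and diffeomorphic to $T$. If $\operatorname{inr}T'<\sqrt2-1$, Proposition 3 gives $\operatorname{inr}T'\ge r_{m(T)}$. Otherwise this inequality is automatic. ∎

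**Proof of Theorem C.** A ball with one-handles is cut into a ball by the cocores of the handles. The product $S^a\times D^{d-a}$ is cut into two balls by $S^{a-1}\times D^{d-a}$. So $m\le4$ in these cases, by Corollary 10. Taking the product of a spine of $D^2\times S^1$ with $(S^1)^{d-3}$ gives $m\le4$ for the toroidal ring.

In each case $\partial T$ is connected and $\pi_1\partial T\to\pi_1T$ is onto. Proposition 6 gives $m\ge4$, and Theorem A gives $\rho=r_4$. These bodies belong to the classes in [LF1, Theorem 4], so the bounds there are sharp. ∎

## 6. Every value occurs: proof of Theorem D

### 6.1 An obstruction to low order

A *flat affine bundle* has a finite-dimensional vector space as fibre and locally constant affine transition maps. A section is *parallel* if it is locally constant in these trivializations. If the transition maps preserve a constant $j$-form $\Omega$, then each smooth section $s$ defines a closed form $s^*\Omega$ on the base.

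**Lemma 12.** In this setting, suppose that the base is a body $T$ with $m(T)\le j$, and that $s$ is parallel near $\partial T$. Then $s^*\Omega=d\alpha$ for a form $\alpha$ vanishing near $\partial T$.

*Proof.* Take a spine $P$ of order at most $j$. Since $T\setminus P$ deformation retracts onto $\partial T$, there is a parallel section $s_0$ on $T\setminus P$ that agrees with $s$ near $\partial T$. In a small neighbourhood of any point of $T$, this section takes at most $j$ values in a flat trivialization.

Mollify $s_0$ at a sufficiently small fixed scale, leaving it unchanged near $\partial T$. This defines a smooth section $s_1$, because $P$ has measure zero and averaging commutes with affine maps. Locally, $s_1$ takes values in the affine span of at most $j$ points. Hence $s_1^*\Omega=0$.

The homotopy $(1-t)s+ts_1$ is stationary near $\partial T$, so the homotopy formula gives $\alpha$. ∎

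Call a body $T\subset\mathbb R^d$ *essential* if, for some $N$, it carries the following data:

* a flat affine bundle with fibre $(\mathbb R^d)^N$ and structure group $\operatorname{Isom}^+(\mathbb R^d)^N\rtimes S_N$;
* a smooth section $s$, parallel near $\partial T$, with $\int_Ts^*\Omega\neq0$, where $\Omega$ is the sum of the volume forms of the $N$ factors.

By Lemma 12 and Corollary 11, an essential body has $m(T)=d+1$. We construct such bodies using an acyclic group, in the spirit of Kan and Thurston [KT]. Acyclic means having the integral homology of a point.

### 6.2 Two topological tools

Let $\mathcal G$ be the group of bijections of $[0,1)$ that, for some $N$, permute the intervals $[i/N,(i+1)/N)$ by translations. It is the directed union of the finite groups $S_N$, ordered by divisibility. The following is a standard type of acyclicity argument.

**Lemma 13.** The group $\mathcal G$ is acyclic.

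*Proof.* Let $j>0$, and assume that $H_i(\mathcal G)=0$ for $0<i<j$. A class $x\in H_j(\mathcal G)$ comes from some $S_N$, so it is killed by $b=N!$.

Let $\iota_i:\mathcal G\to\mathcal G$, $1\le i\le b$, rescale the action to the $i$-th interval of length $1/b$. These homomorphisms are conjugate and have commuting images. Put $\theta(g)=\iota_1(g)\cdots\iota_b(g)$. By the Künneth formula and the induction hypothesis, $H_j(\mathcal G^b)=H_j(\mathcal G)^{\oplus b}$. Hence
$$\theta_*x=\sum_i\iota_{i*}x=b\,\iota_{1*}x=0.$$
On the other hand, $\theta|_{S_N}$ is conjugate to the inclusion. Indeed, both act on the $Nb$ subintervals as $b$ copies of the standard permutation action. Thus $x=\theta_*x=0$. ∎

Call a compact set *$\varepsilon$-small* if it is a finite disjoint union of compact sets of diameter less than $\varepsilon$. All compact subsets of a sufficiently small neighbourhood of such a set are again $\varepsilon$-small.

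The next lemma is a variant of Dranishnikov's generalized Eilenberg–Borsuk theorem [D], and its proof uses his idea. Recall that CW complexes are absolute neighbourhood extensors for metric spaces, and that contractible ones are absolute extensors.

**Lemma 14.** Let $\Sigma$ be a finite simplicial complex with a compatible metric. Assign to each simplex $\sigma$ an acyclic subcomplex $X_\sigma$ of a CW complex $X$, with $X_\tau\subset X_\sigma$ whenever $\tau\subset\sigma$. For each $\varepsilon>0$ there are an $\varepsilon$-small set $Y$ and a continuous map $h:|\Sigma|\setminus Y\to X$ with $h(\sigma\setminus Y)\subset X_\sigma$ for all $\sigma$.

*Proof.* We first prove the following claim. Let $Q$ be a compact metric space, $A\subset Q$ a closed set, and $K$ an acyclic CW complex. For each $\eta>0$, every map $f:A\to K$ extends to the complement of an $\eta$-small set $Y\subset Q\setminus A$.

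By neighbourhood extension, $f$ extends to $Q\setminus Y$ for some compact $Y\subset Q\setminus A$. Let $O\subset Q\setminus A$ be any open neighbourhood of $Y$, and let $B_0,B_1$ be disjoint closed subsets of $Q$.

The suspension of $K$ is simply connected and acyclic, hence contractible. Regard $f|_{Q\setminus O}$ as a map to its equator. Extend it over $B_0$ into the lower cone, over $B_1$ into the upper cone, and then over all of $Q$. Let $Y'\subset O$ be the preimage of the two poles. Projection to the equator extends $f|_A$ over $Q\setminus Y'$. Moreover, $Y'$ splits into two disjoint compact sets, neither of which meets both $B_0$ and $B_1$.

Cover $\{(x,y):\operatorname{dist}(x,y)\ge\eta\}$ by finitely many products $B_0\times B_1$ of disjoint closed sets. Repeat the step for each pair, choosing $O$ so small that the earlier splittings persist. The common refinement of the splittings shows that the final set is $\eta$-small. This proves the claim.

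Now add the simplices of $\Sigma$ in order of dimension. Suppose that $h$ and an $\varepsilon$-small set $Y$ have been constructed for the simplices preceding $\sigma$. Choose $0<\eta<\varepsilon$ so that the closed $2\eta$-neighbourhood of $Y$ is $\varepsilon$-small, and let $O$ be the open $\eta$-neighbourhood of $Y$.

By the claim, $h:\partial\sigma\setminus O\to X_\sigma$ extends over $\sigma\setminus Y_\sigma$ for some $\eta$-small set $Y_\sigma$. Replace $Y$ by $\overline O\cup Y_\sigma$. This set is $\varepsilon$-small, because the pieces of $Y_\sigma$ meeting $\overline O$ lie in the closed $2\eta$-neighbourhood of $Y$. ∎

### 6.3 Essential bodies

**Proposition 15.** For each $d\ge3$ there is an essential body in $\mathbb R^d$.

*Proof.* Let $M=\mathbb R^d/(2\mathbb Z)^d$, and let $\Lambda$ be the group that changes an even number of coordinate signs. The quotient $M/\Lambda$ is the double of the cube $[0,1]^d$. Identify it homeomorphically with the unit sphere $S^d$, and let $\pi:M\to S^d$ be the quotient map.

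Iterated barycentric subdivisions of the cubical cell structures make $\pi$ simplicial and injective on each simplex. The group $\Lambda$ acts transitively on the lifts of each simplex. Choose such a triangulation $\Sigma_0$ of $S^d$ whose open vertex stars have diameter less than $1$. Choose $0<\varepsilon<1$ so that every set of diameter less than $3\varepsilon$ lies in one of these stars. Let $\Sigma$ be a further subdivision of mesh less than $\varepsilon$.

*Step 1: a space with acyclic fibres.* For a simplex $\sigma$ of $\Sigma$, let $\mathcal C_\sigma$ be the set of surjections
$$c:[0,1)\to\{\text{lifts of }\sigma\}$$
whose level sets are finite unions of rational intervals $[a,b)$ and all have the same length.

For a face $\tau\subset\sigma$, taking faces defines a map $\mathcal C_\sigma\to\mathcal C_\tau$. Lengths remain equal because, by transitivity, each lift of $\tau$ lies in the same number of lifts of $\sigma$. Glue the simplices $\sigma\times\{c\}$ by these maps to obtain a cell complex $\mathcal D$. Sending $\sigma\times\{c\}$ onto the simplex $c(0)$ defines a continuous map $\operatorname{ev}:\mathcal D\to M$ over $S^d$.

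The group $\mathcal G$ acts on $\mathcal D$ by precomposition. It is transitive on each $\mathcal C_\sigma$, so $\mathcal D/\mathcal G=S^d$. The stabilizer of a cell fixes that cell pointwise. It is a product of copies of $\mathcal G$, one for each level set of $c$, and so is acyclic by Lemma 13.

Let $E\mathcal G$ be a contractible free $\mathcal G$-complex. Put $X=(E\mathcal G\times\mathcal D)/\mathcal G$, with projection $p:X\to S^d$, and set $X_\sigma=p^{-1}(\sigma)$. The equivariant homology spectral sequence [B, Chapter VII, §7] reads
$$E^1_{ij}=\bigoplus_{\tau\subset\sigma,\ \dim\tau=i}H_j(\mathcal G_\tau)\ \Longrightarrow\ H_{i+j}(X_\sigma),$$
where $\mathcal G_\tau$ is the stabilizer of a cell over $\tau$. It reduces to the chain complex of $\sigma$, so $X_\sigma$ is acyclic.

*Step 2: the body.* Lemma 14 gives an $\varepsilon$-small set $Y$, which we may take nonempty, and a map $h:S^d\setminus Y\to X$. The map $\bar h=p\circ h$ moves points by less than $\varepsilon$.

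Choose $\varepsilon$-small smooth compact $d$-dimensional submanifolds $Y',Y''$ with $Y\subset\operatorname{int}Y'$ and $Y'\subset\operatorname{int}Y''$. For each component $C$ of $Y''$, the set $C\cup\bar h(C\setminus Y)$ lies in the open star of a vertex $v_C$ of $\Sigma_0$. On $C$, push the values of $\bar h$ linearly toward $v_C$, using a cutoff that is $0$ on $\partial Y''$ and $1$ near $Y'$.

This gives a continuous map $F:S^d\to S^d$ that is locally constant near $Y'$. It moves points by less than $1$, so it has degree one. That degree is the sum of the degrees of $F$ on the components of $S^d\setminus\operatorname{int}Y'$. These degrees are defined because $F$ maps each boundary component to a point. Choose a component $T$ on which the degree is nonzero. By stereographic projection, $T$ is a body in $\mathbb R^d$.

*Step 3: a finite cover mapping to the torus.* Pull back the covering $E\mathcal G\times\mathcal D\to X$ by $h|_T$, and take a component $\operatorname{pr}:\widehat T\to T$. This cover is finite, because $\pi_1T$ is finitely generated and $\mathcal G$ is locally finite. The composition
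$$g:\widehat T\to E\mathcal G\times\mathcal D\to\mathcal D\xrightarrow{\ \operatorname{ev}\ }M$$
satisfies $\pi\circ g=\bar h\circ\operatorname{pr}$.

The $\pi$-preimage of an open star of $\Sigma_0$ is the disjoint union of the open stars of the lifted vertices. So the linear push of Step 2 lifts to a modification $g'$ of $g$. The map $g'$ is locally constant near $\partial\widehat T$, and $\pi\circ g'=F\circ\operatorname{pr}$. Hence $g'$ has nonzero degree. Smooth it, keeping it fixed near the boundary.

Let $N$ be the number of sheets of $\widehat T$. Locally on $T$, order the sheets and lift $g'$ on each sheet to $\mathbb R^d$. This gives local maps to $(\mathbb R^d)^N$ that differ on overlaps by locally constant translations and permutations. They define a flat affine bundle with a section $s$ that is parallel near $\partial T$, and
$$\int_Ts^*\Omega=\int_{\widehat T}g'^*\operatorname{vol}_M\ne0 .\qquad∎$$

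If $T\subset\mathbb R^j$ is a body and $d>j$, then $T\times S^{d-j}$ embeds as a body in $\mathbb R^d$: place $T$ in an open half-space and rotate it about the bounding hyperplane. Apply this to (E1), or use (E1) itself when $d=3$. By Propositions 3 and 6, for every $d\ge3$ we obtain a body $T_0\subset\mathbb R^d$ with connected boundary and $m(T_0)=3$.

**Proposition 16.** For each $d\ge3$ there is an essential body in $\mathbb R^d$ with connected boundary.

*Proof.* Let $T$ be essential, with distinct boundary components $F_0,F_1$. It suffices to construct an essential body with one fewer boundary component.

Choose $b\in F_0$ and put $o=s(b)\in(\mathbb R^d)^N$. Transport the value of $s$ on $F_1$ along a path to $b$, obtaining a point $o'$ in the same fibre.

By Proposition 6, there is an epimorphism $\mu:\pi_1T_0\to S_3$ whose boundary image $G_\partial$ has order two. Fix a $3$-cycle $\tau$. There is a homomorphism
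$$\theta:S_3\to\operatorname{Isom}^+(\mathbb R^d)^N$$
such that $\theta(G_\partial)$ fixes $o$ and $\theta(\tau)o'=o$. On a factor where $o$ and $o'$ agree, use the trivial action. On any other factor, complete the two points to an equilateral triangle and permute its vertices. These permutations are realized by a group of rotations, since $d\ge3$.

Consider the flat bundle over $T_0$ with holonomy $\theta\mu$. Near $\partial T_0$ it has a parallel section with value $o$. Extend this section over $T_0$ inside the flat affine subbundle spanned by the orbit of $o$. That subbundle has rank at most two, so the extension pulls $\Omega$ back to zero.

Form the boundary connected sum of $T$ with a small copy of $T_0$ in $\mathbb R^d$, attached at $b$. The bundles and sections glue, and the integral is unchanged.

Follow the chosen path from $F_1$ to $b$ by a loop in $T_0$ whose holonomy takes $o'$ to $o$. Since $d\ge3$, the resulting path is homotopic to a properly embedded arc $\gamma$. Parallel transport along $\gamma$ matches the values of the section at its two ends. By affine interpolation, make the section parallel near $\gamma$ without changing it near the boundary. Stokes' theorem shows that the integral is again unchanged.

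Finally, remove a thin tube around $\gamma$. The form vanishes on this tube, so the remaining body is essential. It has one fewer boundary component. ∎

**Proof of Theorem D.** By Theorem A and Proposition 6, only $r_3,\dots,r_{d+1}$ can occur. The body $T_0$ realizes $r_3$.

For $4\le k\le d+1$, take an essential body $T\subset\mathbb R^{k-1}$ with connected boundary. Then $m(T)=k$, which settles the case $k=d+1$.

If $k\le d$, let $T'=T\times S^{d-k+1}\subset\mathbb R^d$. Its boundary is connected, and $m(T')\le k$. Pull the bundle and section back to $T'$. The resulting $(k-1)$-form has nonzero integral over $T\times\{\mathrm{pt}\}$, so it is not the differential of a form vanishing near $\partial T'$. Lemma 12 gives $m(T')\ge k$. By Theorem A, $\rho(T')=r_k$. ∎
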